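\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\bA{\mathbf A}
\def\bD{\mathbf D}
\def\CF{\mathcal F}
\def\CI{\mathcal I}
\def\CM{\mathcal M}
\def\CO{\mathcal O}
\def\CP{\mathcal P}
\def\CQ{\mathcal Q}
\def\Sing{\operatorname{Sing}}
\def\Ess{\operatorname{Ess}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\wh{\widehat}
\def\eps{\varepsilon}
\let\phi=\varphi
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Separately meromorphic functions with large exceptional sets]
{Extension of separately meromorphic functions with large exceptional sets}
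\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $N$--fold cross with envelope $\wh X$ and let $M\subset X$ be
closed with pluripolar fibers. Jarnicki and Pflug showed that a separately
meromorphic function on $X\setminus M$ extends to $\wh X\setminus\wh M$ if
the closed set $S$ on which it is undefined also has pluripolar fibers. We
replace this hypothesis by a topological one, which is sharp, and we show that
$M$ and $S$ need not be closed. We then allow $S$ to be any Borel set. For a
class of product measures that includes Lebesgue measure on $\CC^n$ and on
$\RR^n$, a Borel function with piecewise holomorphic slices is piecewise
holomorphic. When all factors but one are whole spaces, this gives a necessary
and sufficient condition on $S$ for the extension theorem to hold.
\end{abstract}

\maketitle

\section{Introduction. Main results.}

The following notation is used throughout.

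$\bullet$ For a subset $B$ of an open set $\Omega\subset\CC^k$, let
$h_{B,\Omega}$ be the supremum of the plurisubharmonic functions $u\le1$ on
$\Omega$ with $u|_B\le0$. Let $\omega_{B,\Omega}$ be the limit of the upper
regularizations $h^*_{B\cap\Omega_i,\Omega_i}$ along an exhaustion
$\Omega_i\Subset\Omega$. We call $B$ \emph{pluriregular at} $a\in\overline B$
if $h^*_{B\cap U,U}(a)=0$ for all open $U\ni a$, and \emph{locally
pluriregular} if it is non-empty and pluriregular at each of its points.
``Q.e.'' means ``outside a pluripolar set''.

$\bullet$ For $j=1,\dots,N$, $N\ge2$, $D_j\subset\CC^{n_j}$ is a pseudoconvex
domain and $A_j\subset D_j$ is locally pluriregular. We write
$\bD:=\prod D_j\subset\CC^n$ and $\bA:=\prod A_j$.

$\bullet$ If $z=(z_1,\dots,z_N)$, then $z^j$ is $z$ with $z_j$ omitted. For
$E\subset\CC^n$ let $E^j:=\{z^j:z\in E\}$ and
$E_{j,\alpha}:=\{z_j:z\in E,\ z^j=\alpha\}$. The restriction of a function $f$
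to this fiber is written $f(\alpha,\cdot)$.

$\bullet$ A \emph{line} (or $j$--\emph{line}) is a set
$\{z\in\bD:z^j=\alpha\}$ with $\alpha\in\bA^j$. A property holds for
\emph{q.e.\ line} if it holds for each $j$ and q.e.\ $\alpha\in\bA^j$. The
\emph{cross} $X$ is the union of all lines, and
$$
\wh X:=\Big\{z\in\bD:\ \sum_{j=1}^N\omega_{A_j,D_j}(z_j)<1\Big\}.
$$

Our starting point is the cross theorem with pluripolar singularities. As
usual, $\CO_s(X\setminus M)$ consists of the functions that are holomorphic on
$L\setminus M$ for every line $L$. A closed set is \emph{singular} for a family
of functions if none of its points has a neighborhood to which they all extend
holomorphically.

\begin{Theorem}[Jarnicki--Pflug \cite{JP3}]\label{JP}
Let $M\subset X$ be relatively closed and pluripolar in q.e.\ line, and let
$X'$ be the union of the lines in which $M$ is pluripolar. There is a relatively
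closed pluripolar set $\wh M\subset\wh X$, with $\wh M\cap X'\subset M$, such
that each $f\in\CO_s(X\setminus M)$ agrees on $X'\setminus M$ with some
$\wh f\in\CO(\wh X\setminus\wh M)$, and $\wh M$ is singular for these
functions $\wh f$. If $M=\varnothing$, then $\wh M=\varnothing$.
\end{Theorem}

Jarnicki and Pflug \cite{JP4} asked whether $\wh X\setminus\wh M$ is also the
envelope for separately meromorphic functions. Such a function is given only
outside a further relatively closed set $S\subset X\setminus M$, so its
meromorphic slices are known to match only on $\bA\setminus(M\cup S)$. They
gave a positive answer if $S$ is pluripolar in q.e.\ line
\cite[Th.~1.3]{JP4}. For $N=2$ and $M=\varnothing$ they needed less, essentially
that $\bA\setminus S$ be dense in $\bA$ and meet every line
\cite[Th.~1.4]{JP4}. For $M=\varnothing$ see also
\cite{Rot,Kaz,Shi,PN}, and for a general account \cite[Ch.~11]{JP6}.

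In the holomorphic case, non-closed sets $M$ were admitted in
\cite[Th.~1.1]{JP5}, under the assumption that $f$ already extends
holomorphically near the points of $\bA\setminus M$. If a pluripolar family of
lines is removed from $X$, then \cite[Lemma~9]{JP3}, \cite[Th.~10.2.9]{JP6} and
\cite{Zaj} make a continuity assumption on $f$. We shall need neither assumption.

\begin{Definition}
For $\Omega$ open, $\CQ(\Omega)$ denotes the space of functions holomorphic
outside some relatively closed pluripolar subset of $\Omega$; two functions are
identified if they agree q.e. For $g\in\CQ(\Omega)$, let $\Sing g$ (resp.\
$\Ess g$) be the set of points near which $g$ has no holomorphic (resp.\
meromorphic) extension.

Let $E\subset\bA$ and $f:E\to\CC$. A \emph{slice} of $f$ over $\alpha\in E^j$ is
a function $f_{j,\alpha}\in\CQ(D_j)$ equal to $f(\alpha,\cdot)$ on
$E_{j,\alpha}\setminus\Sing f_{j,\alpha}$. We write $f\in\CQ_s(E)$ if slices
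exist for each $j$ and q.e.\ $\alpha\in E^j$.
\end{Definition}

\begin{Definition}
Fix $\sigma$--ideals $\CI_j$ of subsets of $A_j$ that contain the pluripolar
subsets and are such that $A_j\setminus I$ is pluriregular at every point of
$A_j$ whenever $I\in\CI_j$. A non-empty set $Z\subset\bA$ is \emph{full} if
$A_j\setminus Z_{j,\alpha}\in\CI_j$ for all $j$ and all $\alpha\in Z^j$.
\end{Definition}

The pluripolar subsets of $A_j$ always form such an ideal. If $A_j$ is open, so
do its Lebesgue null subsets. A full set need not be measurable.

For a relatively open $W\subset\bA$, let $W^\#$ be the relatively open set of
those $a\in\bA$ for which all $N$ lines through $a$ meet $W$. Our first result
is the following.

\begin{Theorem}\label{A}
Let $Z\subset\bA$ be full. For each $j$ and q.e.\ $\alpha\in Z^j$ let
$M_{j,\alpha}$ be any relatively closed pluripolar subset of $D_j$. Then there
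is a relatively closed pluripolar set $\wh M\subset\wh X$, with
$\wh M_{j,\alpha}\subset M_{j,\alpha}$ for each $j$ and q.e.\ $\alpha\in Z^j$,
which has the following properties. Let $W\subset\bA$ be a relatively open set
such that

{\rm(W1)} $Z^j\setminus W^j$ is pluripolar for each $j$,

{\rm(W2)} $W$ meets every non-empty relatively open and closed subset of $W^\#$.

\noindent Then:

{\rm(a)} If $f\in\CQ_s(W\cap Z)$ and q.e.\ slice $f_{j,\alpha}$ is meromorphic
on $D_j\setminus M_{j,\alpha}$, then there is a unique
$\wh f\in\CM(\wh X\setminus\wh M)$ with $\wh f(\alpha,\cdot)=f_{j,\alpha}$ for
each $j$ and q.e.\ $\alpha\in Z^j$.

{\rm(b)} If q.e.\ slice is holomorphic on $D_j\setminus M_{j,\alpha}$, then
$\wh f\in\CO(\wh X\setminus\wh M)$. The set $\wh M$ is singular for these
holomorphic extensions.

{\rm(c)} If the $M_{j,\alpha}$ are the fibers of a set $M$ as in
Theorem~\ref{JP}, then $\wh M$ is the set given by that theorem.
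\end{Theorem}

Condition (W2) holds if $W$ is dense in $\bA$. It also holds if the $A_j$ are
connected and $W$ meets every line, in which case $S$ may cover most of $\bA$.
Thus Theorem~\ref{A} contains both main theorems of \cite{JP4} and extends the
second to all $N$ and $M$ (Corollary~\ref{closed}). Without (W2) the question
from \cite{JP4} has a negative answer. For compact planar sets $A_j$ and $W$
meeting every line, (W2) is exactly the condition under which extension holds
for all choices of the $D_j$ (Proposition~\ref{sharp}).

Next we let the slices match on an arbitrary Borel set. Let $\CP_d$ be the
space of polynomials of degree less than $d$ in each variable, and let $\|P\|$
be the maximum of $|P|$ on the closed unit polydisc.

\begin{Definition}
Let $c\ge1$. A Borel probability measure $\lambda$ on the closed unit polydisc
is a $c$--\emph{Remez measure} if
$$
\lambda\{|P|\le e^{-td}\|P\|\}\le ce^{-t/c},\qquad
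t>0,\ d\in\NN,\ 0\ne P\in\CP_d.
$$
A locally finite Borel measure $\mu$ on $\CC^k$ is \emph{admissible} if there is
a $c$ such that, for every $\rho>0$, $\mu$ is a countable sum of positive
multiples of images of $c$--Remez measures under maps
$\zeta\mapsto z+(r_1\zeta_1,\dots,r_k\zeta_k)$ with $0<r_i<\rho$.

A function $f:E\to\CC$ is $\mu$--\emph{piecewise holomorphic} if there are
countably many polydiscs $U_i$ and functions $H_i\in\CO(U_i)$ such that, for
$\mu$--almost every $z\in E$, we have $z\in U_i$ and $f(z)=H_i(z)$ for some $i$.
\end{Definition}

Every measure on $\CC$ that gives mass $O(r^s)$ to discs of radius $r\le1$,
for some $s>0$, is admissible, and products of admissible measures are admissible
(Lemma~\ref{adm}). Lebesgue measures on $\CC^k$ and $\RR^k$ are examples. Below,
$\mu_j$ is an admissible measure on $\CC^{n_j}$ and $\mu:=\prod\mu_j$. ``A.e.''
refers to the appropriate product of the $\mu_j$.

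\begin{Theorem}\label{B}
Let $f$ be a Borel function on a Borel set $E\subset\CC^n$. If $f(\alpha,\cdot)$
is $\mu_j$--piecewise holomorphic on $E_{j,\alpha}$ for each $j$ and
a.e.\ $\alpha$, then $f$ is $\mu$--piecewise holomorphic.
\end{Theorem}

Almost everywhere versions of the Hartogs theorem on products of domains go
back to Shiffman \cite{Shi}; for a recent use of such arguments see
\cite[\S27]{RW}. In Theorem~\ref{B} the set $E$ need not contain a product of
sets of positive measure, even up to a null set. An example is
$\{(x,y)\in\RR^2:x-y\in C\}$, where $C$ is a Cantor set of positive length. The
proof adapts the Berlekamp--Welch error locating polynomial, in the bivariate
form used by Polishchuk and Spielman \cite{PS} for low degree testing.

Theorems~\ref{A} and~\ref{B} lead to an exact criterion.

\begin{Theorem}\label{C}
Assume that $D_j=\CC^{n_j}$ for $j<N$.

{\rm(a)} Let $\varnothing\ne W\subset\bA$ be relatively open. Every
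$f\in\CQ_s(W)$ agrees q.e.\ with some $F\in\CQ(\bD)$ if and only if $W$ is not
the union of two non-empty relatively open sets such that no line meets both.

{\rm(b)} For a Borel set $E\subset\bD$ with $\mu(E)>0$ the following are
equivalent:

$\bullet$ whenever $f:E\to\CC$ is Borel and, for each $j$ and a.e.\ $\alpha$,
$f(\alpha,\cdot)$ agrees a.e.\ with some $f_{j,\alpha}\in\CQ(D_j)$, the function
$f$ agrees a.e.\ with some $F\in\CQ(\bD)$;

$\bullet$ $E$ has no partition into Borel sets $E',E''$ of positive measure with
$\mu_j(E'_{j,\alpha})=0$ or $\mu_j(E''_{j,\alpha})=0$ for each $j$ and
a.e.\ $\alpha$.

In both parts, $F$ is meromorphic (holomorphic) on $\bD$ if the $f_{j,\alpha}$
are meromorphic (holomorphic) on $D_j$.
\end{Theorem}

The criterion can fail as soon as two of the $D_j$ are proper subdomains
(Remark~\ref{log}), and we do not have an exact criterion for fixed domains of
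that kind. We also leave open whether Theorem~\ref{B} holds for all measures
$\mu_j$ that vanish on pluripolar sets.

\section{Auxiliary results.}

\begin{Remark}\label{facts}
We use the following known facts freely.

(a) (\cite{BT,Kli}) The points of a set $B$ at which $B$ is not pluriregular
form a pluripolar set. Deleting a pluripolar set from $B$ affects neither
$\omega_{B,\Omega}$ nor pluriregularity at a given point. If $B$ is a
non-pluripolar subset of a domain $G\subset\CC^q$, then $\omega_{B,G}<1$, and
$\omega_{B,\CC^q}\equiv0$. A countable union of pluripolar sets lies in a
\emph{complete} pluripolar set, i.e.\ in $\{u=-\infty\}$ for some
$u\not\equiv-\infty$ plurisubharmonic on the whole space.

(b) (\cite[Lemma~8]{JP3}) If $P\subset\CC^p\times\CC^q$ is pluripolar, then so
is its fiber $P_a$ for q.e.\ $a\in\CC^p$. Hence, if $F$ is of class $\CQ$, then
$F(a,\cdot)$ is defined and of class $\CQ$ for q.e.\ $a$.

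(c) (\cite[Lemmas 4 and 5]{JP2} and exhaustion) The set $\bA$ is locally
pluriregular, $\wh X$ is a pseudoconvex domain containing $X$, and
$\omega_{\bA,\wh X}(z)=\sum_j\omega_{A_j,D_j}(z_j)$.

(d) (\cite[\S3.6]{JP1}) A meromorphic function on a domain in $\CC^n$ extends to
the envelope of holomorphy, and is therefore a quotient of two holomorphic
functions.

(e) (Identity principle) A closed pluripolar set does not disconnect a domain
$\Omega$. So two elements of $\CQ(\Omega)$ that agree on a non-pluripolar set are
equal.
\end{Remark}

Once, in Section~\ref{secA}, we shall need maps with values in $\CC^\NN$. Such a
map is of class $\CQ$ if all its components are holomorphic outside \emph{one}
closed pluripolar set. Theorem~\ref{JP} applies to these maps, because $\wh X$
and $\wh M$ do not depend on $f$. Consequently, apart from the assertions on
meromorphy, Lemmas~\ref{HR}--\ref{conf} and Propositions~\ref{two}
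and~\ref{Nfold} hold for them with the same proofs.

\begin{Lemma}\label{HR}
Let $U\subset\CC^p$ and $V_0\subset V\subset\CC^q$ be polydiscs, let
$H\in\CO(U\times V_0)$, and let $B\subset U$ be pluriregular at $a\in U$.

{\rm(a)} If $H(\beta,\cdot)$ extends holomorphically to $V$ for all $\beta\in B$,
then $H$ extends holomorphically to a neighborhood of $\{a\}\times V$.

{\rm(b)} If $a\in B$, the same holds with ``meromorphically'' in both places.
\end{Lemma}

\begin{proof}
By Remark~\ref{facts}(a) we may assume $B$ locally pluriregular. For (a), apply
Theorem~\ref{JP} to the cross $(B\times V)\cup(U\times V_0)$ and note that
$\omega_{B,U}(a)=0$. Part (b) is the Rothstein theorem in the form
\cite[Th.~4.1]{JP4}.
\end{proof}

A polydisc is \emph{rational} if its center and radii are. The first equality
in the next lemma is known, cf.\ \cite[Prop.~9.1.4]{JP6}.

\begin{Lemma}\label{slice}
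Let $\Omega\subset\CC^p\times\CC^q$ be open and $F\in\CQ(\Omega)$. For q.e.\
$a\in\CC^p$,
$$
(\Sing F)_a=\Sing F(a,\cdot),\qquad(\Ess F)_a=\Ess F(a,\cdot).
$$
\end{Lemma}

\begin{proof}
Consider all rational polydiscs $U$ and $V_0\subset V$ such that
$U\times V\subset\Omega$ and $F\in\CO(U\times V_0)$. For each triple let $B$ be
the set of $\beta\in U$ for which $F(\beta,\cdot)|_{V_0}$ extends holomorphically
to $V$. Discard the points of $B$ at which $B$ is not pluriregular, and also all
$a$ for which $(\Sing F)_a$ is not pluripolar. The discarded set is pluripolar.

If $a$ remains and $F(a,\cdot)$ is holomorphic at $w$, there is a triple with
$a\in B$ and $w\in V$. By Lemma~\ref{HR}(a) and the identity principle,
$(a,w)\notin\Sing F$. The opposite inclusion is trivial. For $\Ess F$ argue in
the same way with Lemma~\ref{HR}(b).
\end{proof}

Let $A\subset D\subset\CC^p$ and $B\subset G\subset\CC^q$, with $D,G$ open. The
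\emph{conflict set} of two families $f_a\in\CQ(G)$, $a\in A$, and
$g_b\in\CQ(D)$, $b\in B$, is
$$
\{(a,b)\in A\times B:\ b\notin\Sing f_a,\ a\notin\Sing g_b,\ f_a(b)\ne g_b(a)\}.
$$

\begin{Lemma}\label{conf}
The conflict set is a countable union of product sets.
\end{Lemma}

\begin{proof}
By the continuity of $f_a$ and $g_b$, it is the union of the sets
$$
\{a\in A\cap U:f_a\in\CO(V),\ f_a(V)\subset O\}\times
\{b\in B\cap V:g_b\in\CO(U),\ g_b(U)\subset O'\},
$$
where $U\subset D$ and $V\subset G$ are rational polydiscs and $O,O'$ are
disjoint members of a countable base of the target.
\end{proof}

\begin{Lemma}\label{full}
Let $Z\subset\bA$ be full (here $N\ge1$).

{\rm(a)} If $N\ge2$, the sets $Z^j$ and the non-empty sections
$Z(b):=\{z^N:z\in Z,\ z_N=b\}$ are full, and
$\{b\in A_N:Z(b)=\varnothing\}\in\CI_N$.

{\rm(b)} $h_{Z\cap\Omega,\Omega}=h_{\bA\cap\Omega,\Omega}$ for every open
$\Omega$. In particular, $Z$ is pluriregular at every point of $\bA$.

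{\rm(c)} If a polydisc $U$ meets $\bA$, then $Z\cap U$ is full in $\bA\cap U$. If
$P$ is complete pluripolar, then $Z\setminus P$ is full and
$Z^j\setminus(Z\setminus P)^j$ is pluripolar.
\end{Lemma}

\begin{proof}
Part (a) is immediate from the definition. For (b), let $u\le1$ be
plurisubharmonic on $\Omega$ with $u\le0$ on $Z\cap\Omega$. We claim that $u\le0$
on $\bA\cap\Omega$. For $N=1$ this follows from the assumption on $\CI_1$. In
general, induction gives $u(a)\le0$ for all $a\in\bA\cap\Omega$ with
$Z(a_N)\ne\varnothing$, and the case $N=1$ in the last variable gives the claim.

The sets in (c) are non-empty by (b). The remaining assertions hold because
each line either lies in $P$ or meets it in a pluripolar set.
\end{proof}

\section{Corollaries from Theorem \ref{A}.}

We first return to the setting of \cite{JP4}.

\begin{Corollary}\label{closed}
Let $M$, $X'$, $\wh M$ be as in Theorem~\ref{JP} and let $S\subset X\setminus M$
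be relatively closed. Assume that $W:=\bA\setminus(M\cup S)$ meets q.e.\ line and
satisfies {\rm(W2)}. Let $f:X\setminus(M\cup S)\to\CC$ be separately holomorphic
and extend meromorphically to $L\setminus M$ for every line
$L\not\subset M\cup S$. Then there is an $\wh f\in\CM(\wh X\setminus\wh M)$ which
is holomorphic and equal to $f$ at all points of $L\setminus(M\cup S)$, for
every line $L\subset X'$ that meets $W$.
\end{Corollary}

\begin{proof}
Take $\wh f$ from Theorem~\ref{A} with $Z=\bA$. Let $L\subset X'$ be a line and
$e\in L\cap W$. Theorem~\ref{JP}, applied to a small cross around $e$, and the
identity principle show that $\wh f$ is holomorphic at $e$ and equals $f$ on $X$
near $e$. Now $\wh f$ is meromorphic near the connected set $L\setminus M$. Hence
$\Sing\wh f$ is nowhere dense in $L\setminus M$, and $\wh f$ restricts there to
the meromorphic extension of $f$.

A point $(\alpha,w)\in L\setminus(M\cup S)$ has a polydisc neighborhood
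$U\times V\subset\wh X\setminus(M\cup S)$. The function $\wh f(\beta,\cdot)$ is
holomorphic on $V$ for q.e.\ $\beta\in\bA^j\cap U$, and $\wh f$ is holomorphic at
some point of $\{\alpha\}\times V$. By Lemma~\ref{HR}(a) it is holomorphic at
$(\alpha,w)$.
\end{proof}

If $S$ is pluripolar in q.e.\ line, then $W$ is dense in $\bA$ and meets each line
in which $M\cup S$ is pluripolar. This gives \cite[Th.~1.3]{JP4}. Likewise
\cite[Th.~1.4]{JP4} is a special case.

\begin{Corollary}\label{nonclosed}
Let $M,S\subset X$ be arbitrary sets and $f:X\setminus(M\cup S)\to\CC$. Assume,
for each $j$ and q.e.\ $\alpha\in\bA^j$, that $M_{j,\alpha}$ is closed and
pluripolar in $D_j$, that $S_{j,\alpha}\cap A_j\in\CI_j$, and that
$f(\alpha,\cdot)$ extends meromorphically to $D_j\setminus M_{j,\alpha}$. Then
there are a closed pluripolar $\wh M\subset\wh X$, contained in $M$ on q.e.\
line, and an $\wh f\in\CM(\wh X\setminus\wh M)$ that extends $f$ on q.e.\ line.
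\end{Corollary}

\begin{proof}
Let $P$ be a complete pluripolar set containing the exceptional lines. Apply
Theorem~\ref{A} with $W=\bA$ and $Z=\bA\setminus(M\cup S\cup P)$.
\end{proof}

\begin{Remark}
Let $T$ be the union of q.e.\ line. For $N\ge3$ it is asked in
\cite[after Lemma~9]{JP3} whether a function holomorphic on these lines extends
to $\wh X$ when it is not assumed continuous. By Theorem~\ref{A} it agrees on
q.e.\ line with a function in $\CO(\wh X)$. Agreement on all of $T$ cannot be
expected. Indeed, let $N=3$, $A_j=D_j=\CC$, and omit the $1$--lines with $z_2=0$
and the $2$--lines with $z_1=0$. Then the line $z_1=z_2=0$ meets no other
remaining line, and its characteristic function is separately holomorphic.
\end{Remark}

Condition (W1) is natural, since on a line that misses $W$ the function in
Corollary~\ref{closed} can be changed at will. The next example explains (W2).

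\begin{Remark}\label{log}
Let $G:=\{|\im\zeta|<\frac12\}$ and
$G^\pm:=\{\zeta\in G:\pm\re\zeta>\frac12\}$. On the four sets
$$
G^+\times G,\qquad G\times G^+,\qquad G^-\times G,\qquad G\times G^-
$$
the function $z+iw$ takes values in the right, upper, left and lower half-plane,
respectively. Choose on them the branches of $\log(z+iw)$ whose imaginary parts
are within $\frac\pi2$ of $0,\frac\pi2,\pi,\frac{3\pi}2$. These branches agree on
the overlaps, except on $G^+\times G^-$, where they differ by $2\pi i$.

Take $D_1=D_2=G$, $A_1=A_2=[-2,-1]\cup[1,2]$, $M=\varnothing$, and
$S=[1,2]\times[-2,-1]$. We obtain a function on $X\setminus S$ whose slices are
holomorphic on $G$ and which has no extension in $\CQ(\wh X)$. Yet $S$ is nowhere
dense in every line, and $\bA\setminus S$ meets every line and cannot be split as
in Theorem~\ref{C}.
\end{Remark}

\begin{Proposition}\label{sharp}
Let $A_1,\dots,A_N\subset\CC$ be compact and locally regular, and let
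$W\subset\bA$ be relatively open and meet every line. If {\rm(W2)} fails, then
there are domains $D_j\supset A_j$ and a function on $W$, with all slices in
$\CO(D_j)$, that does not agree q.e.\ with any element of $\CQ(\wh X)$.
\end{Proposition}

\begin{proof}
Some non-empty open and closed subset of $W^\#=\bA$ misses $W$. A component of a
compact space is the intersection of its open and closed neighborhoods. So, by
compactness, this subset contains a product $K=\prod K_j$ of non-empty open and
closed sets $K_j\subset A_j$.

Choose disjoint neighborhoods of $K_j$ and $A_j\setminus K_j$ made of finitely
many closed squares of a fine grid, and connect them by finitely many grid edges.
Apply Mergelyan's theorem on rational approximation to the resulting compact
set. For any $\delta>0$ it gives a domain $D_j\supset A_j$ and a
$\phi_j\in\CO(D_j)$ whose values are within $\delta$ of $[0,1]$ on $D_j$, within
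$\delta$ of $1$ on $K_j$, and within $\delta$ of $0$ on $A_j\setminus K_j$.

Put $\xi:=2\phi_1\cdots\phi_{N-1}-1$ and $\eta:=1-2\phi_N$. For small $\delta$
both take values in $G$, and
$$
\xi(K^N)\subset G^+,\quad\xi(\bA^N\setminus K^N)\subset G^-,\quad
\eta(K_N)\subset G^-,\quad\eta(A_N\setminus K_N)\subset G^+.
$$
Pull back the branches from Remark~\ref{log} by $(\xi,\eta)$. Use those on
$G^\pm\times G$ for the $N$--lines and those on $G\times G^\pm$ for the other
lines. They match on $\bA\setminus K\supset W$ and differ on $K$. An extension
would agree with them on q.e.\ line, because every line meets $W$ in a non-polar
set. This is impossible, as $K$ is not pluripolar.
\end{proof}

\section{Two--fold crosses.}

The point of the next result is that the singular sets of the slices
automatically form a closed set once a pluripolar family of lines is deleted.

\begin{Proposition}\label{two}
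Let $D\subset\CC^p$, $G\subset\CC^q$ be pseudoconvex domains and let
$A\subset D$, $B\subset G$ be non-pluripolar. Let $f_a\in\CQ(G)$, $a\in A$, and
$g_b\in\CQ(D)$, $b\in B$, have empty conflict set. Put
$\wh Y:=\{(z,w)\in D\times G:\omega_{A,D}(z)+\omega_{B,G}(w)<1\}$. Then there is
an $F\in\CQ(\wh Y)$ with $F(a,\cdot)=f_a$ for q.e.\ $a\in A$ and $F(\cdot,b)=g_b$
for q.e.\ $b\in B$. If all $f_a,g_b$ are holomorphic (meromorphic), so is $F$.
\end{Proposition}

\begin{proof}
For rational polydiscs $U\subset D$ and $V\subset G$ put
$$
A_V:=\{a\in A:f_a\in\CO(V)\},\qquad B_U:=\{b\in B:g_b\in\CO(U)\}.
$$
Deleting pluripolar sets from $A$ and $B$, we may assume that $A$, $B$ and all
non-empty $A_V$, $B_U$ are locally pluriregular. Next fix
$(a_0,b_0)\in A\times B$ and delete $\Sing g_{b_0}$ from $A$ and $\Sing f_{a_0}$
from $B$. The sets $A_V$, $B_U$ that were non-empty remain locally pluriregular.
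Now every $a\in A$ lies in some $U$ with $B_U\ne\varnothing$, and symmetrically.

Call $(a,w)\in A\times G$ \emph{tame} if it has a polydisc neighborhood
$U\times V\subset D\times G$ and there is an $H\in\CO(U\times V)$ such that
\begin{equation}\label{tame}
H(a',\cdot)=f_{a'}\ \text{ on }V\quad\text{for \emph{all} }a'\in A\cap U.
\end{equation}

(1) Every $\{a\}\times G$ contains a tame point. Indeed, choose $U\ni a$ with
$B_U\ne\varnothing$, then $b\in B_U\setminus\Sing f_a$, and then $V\ni b$ with
$a\in A_V$. The two families define a separately holomorphic function on
$$
((A_V\cap U)\times V)\cup(U\times(B_U\cap V)).
$$
By Theorem~\ref{JP} it extends to a holomorphic $H$ on a smaller polydisc
$U'\times V'\ni(a,b)$. For any $a'\in A\cap U'$ and
$b'\in(B_U\cap V')\setminus\Sing f_{a'}$ we have
$H(a',b')=g_{b'}(a')=f_{a'}(b')$. By the identity principle, $(a,b)$ is tame.

(2) Every $(a,w)$ with $w\notin\Sing f_a$ is tame. Indeed, suppose that $a\in A_V$
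and that $\{a\}\times V$ contains a tame point. Since $A_V$ is pluriregular at
$a$, Lemma~\ref{HR}(a) extends the corresponding $H$ to a neighborhood of
$\{a\}\times V$. Property \eqref{tame} propagates by the identity principle, so
all points of $\{a\}\times V$ are tame. It remains to use the connectedness of
$G\setminus\Sing f_a$.

(3) Let $M$ be the union of all sets $\{a\}\times\Sing f_a$ and
$(\Sing g_b)\times\{b\}$. If \eqref{tame} holds and $b\in B\cap V$, then
$g_b=H(\cdot,b)$ on $(A\cap U)\setminus\Sing g_b$, hence on $U$. Thus $U\times V$
misses $M$. By (2) and symmetry, $M$ is relatively closed in
$Y:=(A\times G)\cup(D\times B)$, and its fibers are exactly the sets $\Sing f_a$
and $\Sing g_b$. Theorem~\ref{JP} now gives $F$, which is holomorphic if
$M=\varnothing$.

(4) Let all $f_a,g_b$ be meromorphic. By Lemma~\ref{slice} we may assume, after
another deletion, that $Y\cap\Ess F=\varnothing$. Write $F=\phi/\psi$ with
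$\phi,\psi\in\CO(\wh Y\setminus\Ess F)$. Both are separately holomorphic on $Y$,
so they extend holomorphically to $\wh Y$.
\end{proof}

\begin{Corollary}\label{cont}
Let $D,G,A$ be as above, let $V\subset G$ be a polydisc, and let
$H\in\CQ(D\times V)$. If $H(a,\cdot)$ extends to some $f_a\in\CQ(G)$ for q.e.\
$a\in A$, then $H$ extends to a function of class $\CQ$ on
$\{\omega_{A,D}(z)+\omega_{V,G}(w)<1\}$. The same holds with $\CM$ or $\CO$ in
place of $\CQ$.
\end{Corollary}

\begin{proof}
Put $g_b:=H(\cdot,b)$ for q.e.\ $b\in V$. By Lemma~\ref{slice} the conflict set
becomes empty after a pluripolar set is deleted from $A$. Apply
Proposition~\ref{two}.
\end{proof}

\section{Proof of Theorem \ref{A}.}\label{secA}

\begin{Proposition}\label{Nfold}
Let $Z$ be full and let $f:Z\to\CC$ have a slice over every $\alpha\in Z^j$,
$j=1,\dots,N$. Then there is an $F\in\CQ(\wh X)$ with $F=f$ on
$Z\setminus\Sing F$. In particular, $F(\alpha,\cdot)=f_{j,\alpha}$ for each $j$
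and q.e.\ $\alpha\in Z^j$.
\end{Proposition}

\begin{proof}
We use induction on $N$, with the reduction to a two--fold cross from \cite{JP2}.
For $N=1$ take the slice itself.

Let $N\ge2$ and let $D$ be the envelope $\wh X$ formed from the first $N-1$
factors. For $b\in B:=\{b:Z(b)\ne\varnothing\}$, the inductive hypothesis gives
a $g_b\in\CQ(D)$ equal to $f(\cdot,b)$ on $Z(b)\setminus\Sing g_b$. For
$a\in Z^N$ put $f_a:=f_{N,a}$. The conflict set of these families misses $Z$, so
its fiber over each $a\in Z^N$ belongs to $\CI_N$. By Lemma~\ref{conf} it lies
in $Z^N\times I$ for a single $I\in\CI_N$.

Apply Proposition~\ref{two} to $Z^N$ and $B\setminus I$. By Lemma~\ref{full} and
Remark~\ref{facts}(c), the corresponding envelope is $\wh X$. We get an
$F\in\CQ(\wh X)$ with $F(\cdot,b)=g_b$ for all $b\in A_N$ outside a set in
$\CI_N$.

Let $(a,b)\in Z\setminus\Sing F$, with $F$ holomorphic on a polydisc
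$U\times V\ni(a,b)$. For all $b'\in A_N\cap V$ outside a set in $\CI_N$ we have
$(a,b')\in Z$, $b'\notin\Sing f_a$, and $g_{b'}=F(\cdot,b')\in\CO(U)$. For these
$b'$,
$$
F(a,b')=g_{b'}(a)=f(a,b')=f_a(b').
$$
Hence $f_a=F(a,\cdot)$ on $V$. So $b\notin\Sing f_a$ and $F(a,b)=f(a,b)$. The last
assertion follows from Remark~\ref{facts}(b),(e).
\end{proof}

We now prove the theorem in four steps.

\medskip

(1) \emph{Construction of $\wh M$.} Let $\CF$ be the family of all
$\phi\in\CQ(\wh X)$ such that $(\Sing\phi)_{j,\alpha}\subset M_{j,\alpha}$ for
each $j$ and q.e.\ $\alpha\in Z^j$. Let $\wh M$ be the closure in $\wh X$ of
$\bigcup_{\phi\in\CF}\Sing\phi$. Choose a sequence $\phi_k\in\CF$ with
$\bigcup_k\Sing\phi_k$ dense in $\wh M$. Let $P$ be a complete pluripolar set
containing all $\Sing\phi_k$ and all lines that are exceptional for some
$\phi_k$.

The map $(\phi_k)_k:Z\setminus P\to\CC^\NN$ has slices holomorphic off the
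$M_{j,\alpha}$. Proposition~\ref{Nfold} gives a $\CC^\NN$--valued
$\Phi\in\CQ(\wh X)$, whose components are the $\phi_k$ by the identity principle.
Thus $\wh M=\Sing\Phi$ is pluripolar. By Lemma~\ref{slice},
$\wh M_{j,\alpha}\subset M_{j,\alpha}$ for q.e.\ $\alpha\in Z^j$.

\medskip

(2) \emph{The slices match outside $W$ too.} Let $W$ and $f$ be as in the
theorem. A line that meets both $W$ and $Z$ meets $W\cap Z$ in a non-pluripolar
set. So, by (W1) and Lemma~\ref{full}(c), we may remove a complete pluripolar set
from $Z$ and assume that $Z\subset W^\#$ and that $f$ has a unique slice over
every $\alpha\in Z^j$.

Let $U\subset\bD$ be a polydisc meeting $\bA$. Say that $H\in\CQ(U)$
\emph{represents the $j$--slices} if $H(\beta,\cdot)=f_{j,\beta}$ for q.e.\
$\beta\in Z^j\cap U^j$. By the identity principle there is at most one such $H$.

Let $e\in W$. Apply Proposition~\ref{Nfold} to the cross cut out by a polydisc
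around $e$ whose intersection with $\bA$ lies in $W$. On a smaller polydisc
$U\ni e$ we obtain a function that represents the $j$--slices for all $j$. The
set $Z^j$ is pluriregular at $e^j$. So Corollary~\ref{cont} continues this
function to a neighborhood of the $j$--line through $e$, where it still
represents the $j$--slices.

Consequently every $a\in W^\#$ has a polydisc neighborhood $U_a$ with functions
$H_{a,1},\dots,H_{a,N}\in\CQ(U_a)$ such that $H_{a,j}$ represents the
$j$--slices. Let $W_0$ be the set of $a\in W^\#$ for which these $N$ functions
coincide. If $a'\in W^\#\cap U_a$, then $H_{a',j}=H_{a,j}$ near $a'$ by
uniqueness, so $a'\in W_0$ if and only if $a\in W_0$. Thus $W_0$ is open and
closed in $W^\#$. It contains $W$, so $W_0=W^\#$ by (W2).

\medskip

(3) \emph{Proof of {\rm(a)} and {\rm(b)}.} Cover $Z$ by countably many $U_a$.
There is then a complete pluripolar set $P$ such that, at each point of
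$Z\setminus P$, all $N$ slices are holomorphic and take the same value. Apply
Proposition~\ref{Nfold} to this common value. We get an $F\in\CQ(\wh X)$ with
$F(\alpha,\cdot)=f_{j,\alpha}$ for q.e.\ $\alpha\in Z^j$. It is unique by the
identity principle.

In case (a), Lemma~\ref{slice} gives $(\Ess F)_{j,\alpha}\subset M_{j,\alpha}$
q.e., so $\CO(\wh X\setminus\Ess F)\subset\CF$. By Remark~\ref{facts}(d), $F$ is a
quotient of two members of $\CF$. Hence $\wh f:=F$ is meromorphic on
$\wh X\setminus\wh M$.

In case (b), Lemma~\ref{slice} gives $F\in\CF$. By the same lemma, each
$\phi\in\CF$ is the extension of its own restriction to $W\cap Z$, defined as $0$
on $\Sing\phi$. So $\wh M$ is singular for these extensions.

\medskip

(4) \emph{Proof of {\rm(c)}.} Denote by $\wh M_0$ the set from Theorem~\ref{JP}.
The extensions in that theorem belong to $\CF$, so $\wh M_0\subset\wh M$.

Conversely, let $\phi\in\CF$, let $L$ be a $j$--line, and let
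$(\alpha,w)\in L\setminus M$. Take a polydisc $U\times V\subset\wh X\setminus M$
around this point. Then $\phi(\beta,\cdot)\in\CO(V)$ for q.e.\
$\beta\in Z^j\cap U$. By Lemma~\ref{HR}(a), the set $\{\alpha\}\times V$ either
lies in $\Sing\phi$ or misses it. Hence $\phi$, defined as $0$ on $\Sing\phi$,
belongs to $\CO_s(X\setminus M)$. Theorem~\ref{JP} and the identity principle give
$\Sing\phi\subset\wh M_0$. Thus $\wh M\subset\wh M_0$.\qed

\section{Proof of Theorem \ref{B}.}

\begin{Lemma}\label{adm}
{\rm(a)} The product of two $c$--Remez measures is $2c$--Remez. Hence products of
admissible measures are admissible.

{\rm(b)} A measure $\mu$ on $\CC$ that gives mass at most $Cr^{2s}$ to each disc
of radius $r\le1$, where $s>0$, is admissible.

{\rm(c)} Admissible measures vanish on pluripolar sets.
\end{Lemma}

\begin{proof}
(a) Let $\|P\|=|P(z_0,w_0)|$. If $|P(z,w)|\le e^{-td}\|P\|$, then either
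$|P(z,w_0)|\le e^{-td/2}\|P(\cdot,w_0)\|$, or else $P(z,\cdot)\ne0$ and
$|P(z,w)|\le e^{-td/2}\|P(z,\cdot)\|$. Now use Fubini's theorem.

(b) Let $Y$ be a Borel set of positive measure in a dyadic square of side less
than $\min\{\rho,1\}$. Among the dyadic subsquares choose one, $T$, that maximizes
$\mu(Y\cap T)/\mathrm{side}(T)^s$. It exists because this ratio tends to $0$
uniformly with the side. Rescale $T$ to the square of side $1$ centered at $0$,
and normalize $\mu|_{Y\cap T}$ to a probability measure $\lambda$. By maximality,
$\lambda$ gives mass at most $C_1r^s$ to discs of radius $r$. Therefore
$$
\int\Big(\frac{1+|\zeta|}{|z-\zeta|}\Big)^{s/2}d\lambda(z)\le C_2,
\qquad\zeta\in\CC,
$$
where $C_1,C_2\ge1$ depend only on $s$. If $P\in\CP_d$ has zeros $\zeta_i$, then
$\|P\|/|P(z)|\le\prod_i(1+|\zeta_i|)/|z-\zeta_i|$. H\"older's inequality gives
$\int(\|P\|/|P|)^{s/(2d)}d\lambda\le C_2$. So $\lambda$ is $c$--Remez with
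$c=c(s)$. A maximal disjoint family of such sets $Y\cap T$ is countable and
carries $\mu$.

(c) The Siciak extremal function of a compact pluripolar set $Y$ is unbounded on
the unit polydisc \cite[Ch.~5]{Kli}. So for each $t$ there are $d$ and
$0\ne P\in\CP_d$ with $|P|\le e^{-td}\|P\|$ on $Y$. Hence Remez measures vanish on
$Y$. By inner regularity they vanish on complete pluripolar sets.
\end{proof}

\begin{Lemma}\label{sample}
There are an absolute constant $K\in\NN$ and constants $C=C(c)\ge1$ with the
following property. Let $x_1,\dots,x_m$, $m=K\ell^k$, be independent random
points whose law $\lambda$ is a $c$--Remez measure on $\CC^k$. With probability
tending to $1$ as $\ell\to\infty$,
\begin{equation}\label{norming}
\|P\|\le C^\ell\max_{i\in I}|P(x_i)|\quad\text{for all }P\in\CP_\ell
\text{ and all }I\subset\{1,\dots,m\},\ \#I\ge m/2.
\end{equation}
\end{Lemma}

\begin{proof}
We use two results from \cite[Chs.~12, 13]{DGL}. Suppose that a countable class
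of Borel sets cuts at most $\sigma$ subsets out of any $m$ points. The
Vapnik--Chervonenkis inequality says that the empirical measure is then within
$\eta$ of $\lambda$ on the whole class, with probability at least
$1-8\sigma e^{-m\eta^2/32}$. Moreover, for the sets $\{u\ge0\}$ with $u$ in a real
vector space of dimension at most $v\le m/2$, one may take $\sigma=(em/v)^v$.

Consider the sets $\{|\re P|\le1,\ |\im P|\le1\}$, where $P\in\CP_\ell$ has
coefficients in $\mathbb Q+i\mathbb Q$. Each is an intersection of four sets of
the above kind with $v=2\ell^k$. So we may take $\sigma=(eK/2)^{8\ell^k}$. For
$\eta=1/8$ and a large $K$, the probability above tends to $1$.

On this event, let $P\ne0$ be such a polynomial with $|P(x_i)|\le1$ for $i\in I$.
Then $\lambda\{|P|\le2\}\ge3/8$. If $t$ is chosen with $ce^{-t/c}<3/8$, it follows
that $\|P\|\le2e^{t\ell}$. Density and homogeneity give \eqref{norming}.
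\end{proof}

The key step says that two families of holomorphic slices cannot disagree on a
set of small but positive measure if all sections of that set are small.

\begin{Proposition}\label{gap}
Given $p,q,c$, there are $R>1$ and $\eps_0>0$ with the following property. Let
$\mu,\nu$ be $c$--Remez measures on $\CC^p$, $\CC^q$. For $a\in\CC^p$ and
$b\in\CC^q$ in the closed unit polydiscs, let $f_a$ and $g_b$ be holomorphic on
the polydiscs of radius $R$ about $0$ in $\CC^q$ and $\CC^p$, respectively, with
$|f_a|,|g_b|\le L<\infty$. Assume that $h(a,b):=f_a(b)-g_b(a)$ is Borel, that
almost all sections of $\{h\ne0\}$ in both directions have measure less than
$1/2$, and that
$$
\eps:=(\mu\times\nu)\{h\ne0\}\le\eps_0.
$$
Then $\eps=0$.
\end{Proposition}

\begin{proof}
Take $K,C$ from Lemma~\ref{sample} and put $R:=e^2(2^pC)^6$. Suppose that
$\eps>0$, and let $\theta:=(2K^2\eps)^{1/(p+q)}$. If $\eps_0$ is small, then
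$\theta<1/4$. Fix $\eta>0$ and let $\ell$ be large and even.

(1) \emph{A grid.} Draw $a_1,\dots,a_m$ from $\mu$ and $b_1,\dots,b_{m'}$ from
$\nu$, all independently, where $m=K\ell^p$ and $m'=K\ell^q$. For large $\ell$
there is an outcome such that:

$\bullet$ both samples satisfy \eqref{norming};

$\bullet$ $h(a_i,b_j)\ne0$ for at most $2\eps mm'=(\theta\ell)^{p+q}$ pairs
$(i,j)$;

$\bullet$ for all $a$ outside a set of $\mu$--measure at most $\eta$, we have
$h(a,b_j)=0$ for at least half of the $j$; and symmetrically for $b$.

Indeed, the second event has probability at least $1/2$ by Markov's inequality.
The expected measures of the exceptional sets in the third tend to $0$, by the
law of large numbers and dominated convergence. So the first and third events
have probability tending to $1$.

(2) \emph{An error locator.} Let $d:=\lfloor\theta\ell\rfloor+1$, so that
$d\le2\theta\ell\le\ell/2$. Since $d^{p+q}>(\theta\ell)^{p+q}$, there is a
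$Q\in\CP_d$ on $\CC^{p+q}$ with $\|Q\|=1$ such that $Qh=0$ at all points
$(a_i,b_j)$. Let $T$ truncate a Taylor series to the terms all of whose exponents
are less than $\ell/2$. Put
$$
\phi_a:=Q(a,\cdot)\,Tf_a\in\CP_\ell,\qquad\psi_b:=Q(\cdot,b)\,Tg_b\in\CP_\ell.
$$
By the Cauchy inequalities,
\begin{equation}\label{err}
|\phi_a(b)-\psi_b(a)-(Qh)(a,b)|\le\delta:=2L(p+q)2^{p+q}R^{-\ell/2}.
\end{equation}

(3) \emph{Interpolation.} Put $\Lambda:=(2^pC)^\ell\ge\ell^pC^\ell$. Every
coefficient of a polynomial $P$ is bounded by $\|P\|$. Apply \eqref{norming} and
the Hahn--Banach theorem to each coefficient functional on $\CP_\ell$. This gives
polynomials $\lambda_i\in\CP_\ell$ on $\CC^p$ such that
$P=\sum_iP(a_i)\lambda_i$ for all $P\in\CP_\ell$, and
$\sum_i|\lambda_i|\le\Lambda$ on the closed unit polydisc. Define
$$
H(z,w):=\sum_i\lambda_i(z)\phi_{a_i}(w).
$$
Since $Qh$ vanishes on the grid, \eqref{err} gives
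$$
\|H(\cdot,b_j)-\psi_{b_j}\|\le\Lambda\delta\quad\text{for all }j.
$$

Call $a$ \emph{good} if $(Qh)(a,b_j)=0$ for at least half of the $j$, and define
good $b$ symmetrically. If $a$ is good, then
$|H(a,b_j)-\phi_a(b_j)|\le2\Lambda\delta$ for these $j$. By \eqref{norming},
$$
\|H(a,\cdot)-\phi_a\|\le2\Lambda^2\delta.
$$
Every $a_i$ is good. Hence, for good $b$, we have
$|H(a_i,b)-\psi_b(a_i)|\le3\Lambda^2\delta$ for at least half of the $i$, and so
$$
\|H(\cdot,b)-\psi_b\|\le3\Lambda^3\delta.
$$
Together with \eqref{err} and the choice of $R$, these estimates give
$$
|(Qh)(a,b)|\le6\Lambda^3\delta=C'e^{-\ell}\quad\text{for all good }a,b,
$$
where $C'$ does not depend on $\ell$.

(4) \emph{Conclusion.} If $a,b$ are good and $|h(a,b)|\ge\eta$, then
$|Q(a,b)|\le e^{-\ell/2}\le e^{-d/(4\theta)}$ for large $\ell$. The measure
$\mu\times\nu$ is $2c$--Remez, so
$$
(\mu\times\nu)\{|h|\ge\eta\}\le2\eta+2c\,e^{-1/(8c\theta)}.
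$$
Letting $\eta\to0$ we get
$$
\eps\le2c\exp\Big(-\frac{(2K^2\eps)^{-1/(p+q)}}{8c}\Big).
$$
This fails for all $\eps\in(0,\eps_0]$ if $\eps_0$ is small enough.
\end{proof}

We turn to Theorem~\ref{B}. It suffices to treat $N=2$. Indeed, by Fubini's
theorem and induction, $f(\cdot,z_N)$ is piecewise holomorphic for a.e.\ $z_N$,
and $\mu_1\times\dots\times\mu_{N-1}$ is admissible. From now on in this section
we write $\mu,\nu$ for the two factor measures, on $\CC^p$ and $\CC^q$. Let $c$ be
a common admissibility constant.

The hypothesis passes to Borel subsets of $E$. By exhaustion it is therefore
enough to prove that, if $E$ has positive measure, then $f$ agrees with one
holomorphic function on a set of positive measure. By Lusin's theorem we may
assume that $E$ is compact and $f$ is continuous.

\medskip

(1) \emph{Selection of slices.} Let $V\subset\CC^q$ be a rational polydisc, $V'$
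the concentric closed polydisc of half the size, and $L\in\NN$. The set
$\mathcal B:=\{\phi\in\CO(V):|\phi|\le L\}$ is a compact metric space. On
$\CC^p\times\mathcal B$ consider the function
$$
(a,\phi)\longmapsto\nu\{b\in V':(a,b)\in E,\ f(a,b)=\phi(b)\}.
$$
It gives the measures of the sections of a compact set, so it is upper
semicontinuous. Hence the set $\Gamma$ on which it is at least $1/L$ is compact.
By hypothesis, for some $V$ and $L$ the projection of $\Gamma$ to $\CC^p$ has
positive measure. A continuous surjection of compact metric spaces has a Borel
section. Let $a\mapsto(a,f_a)$ be one, and put $f_a:=0$ for all other $a$.

Replace $E$ by a compact subset of positive measure on which $b\in V'$ and
$f(a,b)=f_a(b)$, and repeat the construction in the other direction. We arrive at
a compact set $E\subset U'\times V'$ of positive measure and uniformly bounded
Borel families $f_a\in\CO(V)$, $g_b\in\CO(U)$ with
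$$
f(a,b)=f_a(b)=g_b(a),\qquad(a,b)\in E.
$$

(2) \emph{Localization.} Take $R,\eps_0$ from Proposition~\ref{gap} for the
constant $2c$, and let $\eta:=\min\{\eps_0/2,1/16\}$. Decompose $\mu$ and $\nu$ as
in the definition of admissibility, with a small $\rho$. Keep only those products
of two pieces that give positive mass to $E$. Their total mass on $E$ is
$(\mu\times\nu)(E)$. Their total mass off $E$ is at most the measure of
$\{0<\operatorname{dist}(\cdot,E)\le2\rho\}$ (in the maximum norm), which tends to
$0$ with $\rho$.

So for small $\rho$ there are normalized pieces $\mu',\nu'$ with
$(\mu'\times\nu')(E)\ge1-\eta$. We may also assume that the polydiscs carrying
them, dilated $R$ times, lie in $U$ and $V$.

Let $A$ be the set of $a$ over which the section of $E$ has $\nu'$--measure at
least $3/4$, and define $B$ symmetrically. Then $\mu'(A),\nu'(B)\ge3/4$. After
rescaling, the normalized restrictions of $\mu',\nu'$ to $A,B$ are $2c$--Remez
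measures. With respect to them, $(A\times B)\setminus E$ has measure at most
$2\eta\le\eps_0$, and its sections have measure at most $1/3$. By
Proposition~\ref{gap}, $f_a(b)=g_b(a)$ for $(\mu'\times\nu')$--almost all
$(a,b)\in A\times B$.

\medskip

(3) \emph{Extension.} By Lemma~\ref{conf}, the conflict set in $A\times B$ is a
countable union of products. Each of them is null, so it has a null side.
Deleting Borel null sets from $A$ and $B$, we make the conflict set empty. The
remaining sets are non-pluripolar by Lemma~\ref{adm}(c). Proposition~\ref{two}
gives a holomorphic function $F$ with $F(a,\cdot)=f_a$ for q.e.\ $a\in A$. Thus
$F=f$ almost everywhere on $E\cap(A\times B)$, which has positive measure.\qed

\section{Proof of Theorem \ref{C}.}

\begin{Lemma}\label{glob}
Let $D_j=\CC^{n_j}$ for $j<N$, let $U=\prod U_j\subset\bD$ be a polydisc, and let
$H\in\CO(U)$. Assume that, for each $j$, the function $H(\alpha,\cdot)$ extends to
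an element of $\CQ(D_j)$ for all $\alpha$ in a non-pluripolar set
$B_j\subset U^j$. Then $H$ extends to an element of $\CQ(\bD)$. The same holds
with $\CM$ or $\CO$ in place of $\CQ$.
\end{Lemma}

\begin{proof}
Put $\Omega_j:=\prod_{i<j}D_i\times\prod_{i>j}U_i$. For $j=1,\dots,N$ in turn,
Corollary~\ref{cont} extends $H$ from $\Omega_j\times U_j$ to
$\{\omega_{B_j,\Omega_j}+\omega_{U_j,D_j}<1\}$. Both terms are less than $1$. The
second vanishes for $j<N$, and the first vanishes for $j=N$. So this set is all of
$\Omega_j\times D_j$.
\end{proof}

If $W$ or $E$ splits as in the theorem, then the characteristic function of one
part has constant slices. By the identity principle it has no extension. We prove
the converse implications. Their versions for $\CM$ and $\CO$ follow from the last
sentence of Lemma~\ref{glob}.

\medskip

(a) Let $f\in\CQ_s(W)$ and $e\in W$. By Theorem~\ref{A} for a small cross around
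$e$, the function $f$ agrees q.e.\ near $e$ with a function of class $\CQ$. Apply
Lemma~\ref{glob} on a small polydisc that meets $\bA$ and on which this function
is holomorphic. We get an $F_e\in\CQ(\bD)$ equal to $f$ q.e.\ near $e$.

The map $e\mapsto F_e$ is locally constant by the identity principle. If $e$ and
$e'$ lie on one $j$--line, then
$F_e(\beta,\cdot)=f_{j,\beta}=F_{e'}(\beta,\cdot)$ for q.e.\ $\beta\in\bA^j$ near
$e^j$, so $F_e=F_{e'}$. Since $W$ does not split, $F_e$ does not depend on $e$.

\medskip

(b) Recall that pluripolar sets are null. So Theorem~\ref{B} applies, and $E$ is
covered, up to a null set, by countably many sets $\{z\in E\cap U:f(z)=H(z)\}$ of
positive measure, with $U\subset\bD$ a polydisc and $H\in\CO(U)$. By Fubini's
theorem and the identity principle, $H(\alpha,\cdot)=f_{j,\alpha}$ for a set of
$\alpha$ of positive measure. By Lemma~\ref{glob} each $H$ extends to $\bD$.

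Let $F_1,F_2,\dots$ be the distinct extensions, and put
$E_k:=\{z\in E\setminus\Sing F_k:f(z)=F_k(z)\}$. For $k\ne l$ the set
$\{F_k=F_l\}$ is pluripolar. Hence $\mu(E_k\cap E_l)=0$, and
$F_k(\alpha,\cdot)\ne F_l(\alpha,\cdot)$ for a.e.\ $\alpha$. On the other hand,
$F_k(\alpha,\cdot)=f_{j,\alpha}$ for a.e.\ $\alpha$ such that
$\mu_j((E_k)_{j,\alpha})>0$. So, for a.e.\ $\alpha$, at most one of the sets
$(E_k)_{j,\alpha}$ has positive measure. Since $E$ does not split,
$\mu(E\setminus E_1)=0$.\qed

\begin{thebibliography}{DGL}

\bibitem[BT]{BT} E.~Bedford, B.~A.~Taylor, \emph{A new capacity for
plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[DGL]{DGL} L.~Devroye, L.~Gy\"orfi, G.~Lugosi, \emph{A Probabilistic
Theory of Pattern Recognition}, Springer, 1996.

\bibitem[JP1]{JP1} M.~Jarnicki, P.~Pflug, \emph{Extension of Holomorphic
Functions}, de Gruyter, 2000.

\bibitem[JP2]{JP2} M.~Jarnicki, P.~Pflug, \emph{An extension theorem for
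separately holomorphic functions with analytic singularities}, Ann. Polon. Math.
80 (2003); numbering as in arXiv:math/0104089.

\bibitem[JP3]{JP3} M.~Jarnicki, P.~Pflug, \emph{An extension theorem for
separately holomorphic functions with pluripolar singularities}, Trans. Amer.
Math. Soc. 355 (2003), 1251--1267; numbering as in arXiv:math/0112082.

\bibitem[JP4]{JP4} M.~Jarnicki, P.~Pflug, \emph{An extension theorem for
separately meromorphic functions with pluripolar singularities}, Kyushu J. Math.
57 (2003); numbering as in arXiv:math/0209207.

\bibitem[JP5]{JP5} M.~Jarnicki, P.~Pflug, \emph{A general cross theorem with
singularities}, Analysis (Munich) 27 (2007), 181--212.

\bibitem[JP6]{JP6} M.~Jarnicki, P.~Pflug, \emph{Separately Analytic Functions},
EMS Tracts in Mathematics 16, 2011.

\bibitem[Kaz]{Kaz} M.~V.~Kazaryan, \emph{On functions of several complex
variables that are separately meromorphic}, Math. USSR-Sb. 28 (1976), 481--489.

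\bibitem[Kli]{Kli} M.~Klimek, \emph{Pluripotential Theory}, Oxford University
Press, 1991.

\bibitem[PN]{PN} P.~Pflug, V.-A.~Nguy\^en, \emph{Extension theorems of Sakai type
for separately holomorphic and meromorphic functions}, Ann. Polon. Math. 82
(2003); arXiv:0704.0884.

\bibitem[PS]{PS} A.~Polishchuk, D.~A.~Spielman, \emph{Nearly-linear size
holographic proofs}, Proc. 26th ACM Symposium on Theory of Computing (1994),
194--203.

\bibitem[RW]{RW} F.~Rodriguez Hertz, Z.~Wang, \emph{Real-analytic actions of
lattices in $\mathrm{SL}(n,\RR)$ on compact $n$-manifolds}, arXiv:2611.27055.

\bibitem[Rot]{Rot} W.~Rothstein, \emph{Ein neuer Beweis des Hartogsschen
Hauptsatzes und seine Ausdehnung auf meromorphe Funktionen}, Math. Z. 53 (1950),
84--95.

\bibitem[Shi]{Shi} B.~Shiffman, \emph{Separate analyticity and Hartogs theorems},
Indiana Univ. Math. J. 38 (1989), 943--957.

\bibitem[Zaj]{Zaj} M.~Zaj\c{e}cka, \emph{A Hartogs type extension theorem for
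generalized $(N,k)$-crosses with pluripolar singularities}, arXiv:1112.0331.

\end{thebibliography}

\end{document}
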